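\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tail}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Inf}{\operatorname{Inf}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The heat smoothing exponent of a Banach lattice]{On the exponent of heat smoothing for functions with values in a Banach lattice}
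\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate at which the heat semigroup of the Hamming cube damps $X$-valued functions whose Walsh spectrum lies above level $k$. Mendel and Naor proved a rate $k^{\delta}$ for $K$-convex $X$ and asked whether $\delta=1$ is possible. For a Banach lattice $X$ and $1<p<\infty$ we show that every exponent $\delta<1$ is admissible in $L^{p}(X)$ if and only if $p\geq2$ and $X$ has type $r$ for all $r<2$. For lattices of type $2$ and $p\geq 2$ we obtain the rate $k/\log^{2}k$, which extends a scalar result of Cortooms. For $r$-convex lattices of finite cotype we obtain an exponent that does not depend on the cotype. We do not decide whether the logarithm can be removed in the scalar case.
\end{abstract}

\maketitle

\section{Introduction}

A function without low frequencies should decay quickly under the heat flow. In Hilbert space this is the spectral theorem. Dimension-free versions in $L^{p}$ go back to Meyer's work on Gaussian Riesz transforms \cite{Meyer84}, and vector-valued versions on the Hamming cube are an ingredient of the construction of super-expanders by Mendel and Naor \cite{MN14}.

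Let $\Delta$ be the Laplacian of $\{-1,1\}^{n}$ and $P_{t}=e^{-t\Delta}$. For a Banach space $X$ and $k\geq1$, the \emph{tail space} $\Tail_{k}(X)$ consists of the $X$-valued functions whose Walsh coefficients of degree less than $k$ vanish; Section \ref{sec:notions} contains the precise definitions. We are interested in
\begin{equation}\label{eq:gamma}
\gamma_{k}(p,X)=\inf_{n}\ \inf_{0\neq f\in\Tail_{k}(X)}\frac{\|\Delta f\|_{L^{p}(X)}}{\|f\|_{L^{p}(X)}},
\qquad
\delta_{p}(X)=\liminf_{k\to\infty}\frac{\log\gamma_{k}(p,X)}{\log k}.
\end{equation}
A single Walsh function shows that $\gamma_{k}(p,X)\leq\lceil k\rceil$, so $\delta_{p}(X)\leq1$. The following standard observation, proved in Section \ref{sec:notions}, explains why we call $\delta_{p}(X)$ the \emph{heat smoothing exponent}.

\begin{proposition}\label{prop:start}
Let $X$ be $K$-convex and $1<p<\infty$. There is $c=c(p,X)>0$ such that
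\[
\|P_{t}f\|_{L^{p}(X)}\leq e^{1-c\gamma_{k}(p,X)t}\,\|f\|_{L^{p}(X)},\qquad f\in\Tail_{k}(X),\ t\geq0.
\]
Conversely, if $\|P_{t}f\|_{L^{p}(X)}\leq Ce^{-at}\|f\|_{L^{p}(X)}$ on $\Tail_{k}(X)$ for all $n$ and $t$, then $\gamma_{k}(p,X)\geq a/C$.
\end{proposition}

Mendel and Naor proved that $\delta_{p}(X)>0$ for $K$-convex $X$ and asked whether the exponent can be taken equal to one \cite[Thm.~5.10, Rem.~5.12]{MN14}. The question was open even for $X=\R$. Heilman, Mossel and Oleszkiewicz \cite{HMO17} treated $k=1$ and functions with values in $\{-1,0,1\}$. Eskenazis and Ivanisvili \cite{EI20}, see also \cite{IN22}, showed that
\begin{equation}\label{eq:beta}
\gamma_{k}(p,\R)\geq c_{p}k^{\beta_{p}},\qquad \beta_{p}=\tfrac{2}{\pi}\arccos\left|1-\tfrac{2}{p}\right|.
\end{equation}
The bounds of \cite{MN14,EI20} for $K$-convex spaces, like \eqref{eq:beta}, come from a domain on which the semigroup is bounded and holomorphic. Such a domain is the same for a space and for its dual.

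Two recent results show that the problem does not have this symmetry. For $p>2$, Cortooms \cite{Cor26} obtained a scalar rate of order $k/\log^{2}k$; we quote this result from \cite{HI26}. For $1<p<2$, Heilman and Ivanisvili \cite{HI26} proved that $\liminf_{k}\gamma_{k}(p,\R)/k=0$. Thus the linear rate fails for some $K$-convex spaces, and what remains of the vector-valued question is to find the spaces with exponent one.

We solve this problem for Banach lattices. Theorem \ref{thm:class} states that, for a Banach lattice $X\neq\{0\}$ and $1<p<\infty$,
\begin{equation}\label{eq:intro}
\delta_{p}(X)=1\quad\Longleftrightarrow\quad p\geq2\text{ and $X$ has type $r$ for every $r<2$.}
\end{equation}
The positive direction is quantitative. By Theorem \ref{thm:lattice}, if $1<r\leq2$, $p\geq r$, and $X$ is $r$-convex and $q$-concave for some finite $q$, then
\[
\gamma_{k}(p,X)\geq c\,\frac{k^{\beta_{r}}}{(\log ek)^{r'}},\qquad \frac1r+\frac1{r'}=1.
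\]
The values of $p$ and $q$ affect only the constant. Since $\beta_{2}=1$, every lattice of type $2$ admits the rate $k/\log^{2}(ek)$ for $p\geq2$. We stress that \eqref{eq:intro} concerns the exponent. It does not give the exactly linear rate, and we do not settle the scalar linear conjecture for $p>2$.

In the proof we write the lattice norm as a supremum of weighted $L^{r}$-norms and replace the extremal weight by a better one, as in the method of Rubio de Francia \cite{RdF84}. For slowly varying weights the Laplacian is sectorial after a shift, as in Davies' perturbation method \cite{Davies87}. The difficulty is to keep the new weight bounded in a lattice about which almost nothing is known. In Section \ref{sec:envelope} we construct a slowly varying weight that is dominated \emph{pointwise} by a power of an average of the heat flow. Translation invariance then gives the required bound.

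Section \ref{sec:sharp} shows that the type condition in \eqref{eq:intro} is necessary. The result of \cite{HI26} is not enough for this, as we need the loss of a power of $k$. Section \ref{sec:class} combines the two directions, and Section \ref{sec:discussion} contains a comparison with earlier estimates and a Jackson inequality.

\subsection{Walsh expansions and Banach lattices}\label{sec:notions}

Let $\Omega=\{-1,1\}^{n}$ carry the uniform probability measure, with expectation $\E$ and inner product $\langle\cdot,\cdot\rangle$. We write $x^{j}$ for $x$ with the $j$-th sign reversed, $\tau_{j}f(x)=f(x^{j})$ and $\Delta=\frac12\sum_{j}(I-\tau_{j})$. The Walsh functions $W_{S}(x)=\prod_{j\in S}x_{j}$ satisfy $\Delta W_{S}=|S|W_{S}$. For real $k\geq1$, the space $\Tail_{k}(X)$ consists of all $f=\sum_{|S|\geq k}\hat f(S)W_{S}$ with $\hat f(S)\in X$. We put $P_{z}=e^{-z\Delta}$ for $z\in\C$. For $s>0$,
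\begin{equation}\label{eq:kernel}
P_{s}f(x)=\sum_{y\in\Omega}\pi_{s}(y)f(xy),
\end{equation}
where under $\pi_{s}$ the signs $y_{j}$ are independent and equal $-1$ with probability $(1-e^{-s})/2$.

Banach spaces are real. A Banach lattice is \emph{$r$-convex}, respectively \emph{$q$-concave}, with constant $C$ if all finite families satisfy
\[
\Big\|\big(\textstyle\sum|a_{i}|^{r}\big)^{1/r}\Big\|\leq C\big(\textstyle\sum\|a_{i}\|^{r}\big)^{1/r},
\quad\text{respectively}\quad
\big(\textstyle\sum\|a_{i}\|^{q}\big)^{1/q}\leq C\Big\|\big(\textstyle\sum|a_{i}|^{q}\big)^{1/q}\Big\|.
\]
We use the following classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A lattice is $q$-concave (or $q$-convex) if and only if its dual is $q'$-convex (or $q'$-concave), with the same constant. An $r$-convex and $q$-concave lattice has an equivalent lattice norm for which both constants are $1$, with distortion controlled by the original constants \cite[Props.~1.d.4, 1.d.8]{LT79}.
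\item\label{F2} A lattice of type $s>1$ is $r$-convex for all $1<r<s$ and $q$-concave for some $q<\infty$. It has type $2$ if and only if it is $2$-convex and $q$-concave for some $q<\infty$ \cite[Sec.~1.f]{LT79}.
\item\label{F3} Let $p_{X}$ be the supremum of the types of a Banach space $X$. If $p_{X}\leq r<2$, then $X$ contains a $2$-isomorphic copy of $\ell_{r}^{N}$ for every $N$ \cite{MP76}.
\item\label{F4} $X$ is $K$-convex if and only if $p_{X}>1$. In that case, for $1<p<\infty$, we have $\|t\Delta P_{t}\|\leq C_{0}(p,X)$ on $L^{p}(X)$ for all $t>0$ and all $n$ \cite{Pisier82}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:start}]
Let $\gamma=\gamma_{k}(p,X)$, which we may assume to be positive. By \ref{F4}, the norm of $P_{t}$ on $\Tail_{k}(X)$ is at most $C_{0}/(\gamma t)$. This equals $e^{-1}$ at $t=eC_{0}/\gamma$. The semigroup law and contractivity give the first claim. The second follows from $f=\int_{0}^{\infty}P_{t}\Delta f\,dt$.
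\end{proof}

\section{Main results}\label{sec:main}

Throughout this section $1<r\leq2$, $r'=r/(r-1)$ and $\varphi_{r}=\arccos(\frac2r-1)=\frac{\pi}{2}\beta_{r}$.

\subsection{Regular weights and sectorial estimates}\label{sec:weights}

\begin{definition}
Let $K\geq0$. A function $w:\Omega\to(0,\infty)$ is a \emph{$K$-regular weight} if
\begin{equation}\label{eq:regular}
\sum_{j=1}^{n}\Big(\sqrt{w(x^{j})}-\sqrt{w(x)}\Big)_{+}^{2}\leq Kw(x)\qquad\text{for all }x\in\Omega.
\end{equation}
We write $\|g\|_{r,w}=(\E|g|^{r}w)^{1/r}$.
\end{definition}

Only the neighbours at which $w$ is larger appear in \eqref{eq:regular}. For this reason the minimum of finitely many $K$-regular weights is $K$-regular: at a given point, use a weight that attains the minimum. Positive multiples and sums of $K$-regular weights are $K$-regular as well, because $(a,b)\mapsto(\sqrt b-\sqrt a)_{+}^{2}$ is convex and positively homogeneous.

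\begin{lemma}\label{lem:sector}
Let $w$ be $K$-regular and $0<\varphi<\varphi_{r}$. Put
\[
\kappa=\tfrac r2(\cos\varphi-\cos\varphi_{r})\in(0,1],\qquad L=(2/\kappa)^{r'}K.
\]
Then $\|e^{-Lz}P_{z}g\|_{r,w}\leq\|g\|_{r,w}$ for $|\arg z|\leq\varphi$ and all $g:\Omega\to\C$.
\end{lemma}

\begin{proof}
For $a\in\C$ let $a^{*}=|a|^{r-2}\bar a$, with $0^{*}=0$. Label each edge $\{x,x'\}$ of the cube so that $w(x)\leq w(x')$, and put $a=g(x)$, $b=g(x')$ and $D=1-w(x)/w(x')$. Then
\[
\E\big[(\Delta g)g^{*}w\big]=2^{-n-1}\sum_{\{x,x'\}}w(x')\big[(b-a)(b^{*}-a^{*})+D(b-a)a^{*}\big].
\]
Let $|\alpha|\leq\varphi$. By Lemma \ref{lem:twopoint}, the real part of $e^{i\alpha}$ times the square bracket is at least $-(2/\kappa)^{r'-1}D^{2}|a|^{r}$. Moreover, $w(x')D^{2}\leq4(\sqrt{w(x')}-\sqrt{w(x)})^{2}$. Hence \eqref{eq:regular} gives
\[
\Re\Big(e^{i\alpha}\,\E\big[(\Delta g)g^{*}w\big]\Big)\geq-2(2/\kappa)^{r'-1}K\|g\|_{r,w}^{r}=-\kappa L\|g\|_{r,w}^{r}.
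\]
For $g_{t}=P_{te^{i\alpha}}g$ this means $\frac{d}{dt}\|g_{t}\|_{r,w}^{r}\leq r\kappa L\|g_{t}\|_{r,w}^{r}$, so that $\|g_{t}\|_{r,w}\leq e^{\kappa Lt}\|g\|_{r,w}$. It remains to note that $\kappa\leq\cos\varphi\leq\cos\alpha$.
\end{proof}

We pass from the sector to tail spaces by a two-constants argument of the kind used in \cite{MN14,EI20}. The logarithm appears because we choose $\varphi_{r}-\varphi$ of order $1/\log k$.

\begin{proposition}\label{prop:weighted}
There is a constant $C_{r}$ such that for every $K$-regular weight $w$, every $k\geq1$ and every $f\in\Tail_{k}(\R)$,
\begin{equation}\label{eq:weighted}
k^{\beta_{r}}\|f\|_{r,w}\leq C_{r}\Big(\|\Delta f\|_{r,w}+K(\log ek)^{r'}\|f\|_{r,w}\Big).
\end{equation}
\end{proposition}

\begin{proof}
All norms in this proof are $\|\cdot\|_{r,w}$, and we assume $\|f\|=1$. Let
\[
\varphi=\varphi_{r}\Big(1-\frac{1}{2\log ek}\Big)\geq\frac{\varphi_{r}}2,\qquad T=\pi\cot\frac{\varphi_{r}}{2}\geq\pi.
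\]
Take $L$ from Lemma \ref{lem:sector} and put $S_{z}=e^{-Lz}P_{z}$. Then $L\leq C_{r}'K(\log ek)^{r'}$ and $k^{2\varphi/\pi}\geq e^{-1/2}k^{\beta_{r}}$.

The segment $T+i[-\pi,\pi]$ lies in the sector $|\arg z|\leq\varphi$, so $\|P_{z}f\|\leq e^{LT}$ on it. The function $P_{z}f$ is a polynomial in $e^{-z}$ with a zero of order at least $k$ at the origin. By the Schwarz lemma, $\|P_{t}f\|\leq e^{LT}e^{-k(t-T)}$ for $t\geq T$. Therefore
\[
\|S_{t}f\|\leq e^{-kT},\qquad t\geq2T.
\]
The function $\log\|S_{z}f\|$ is subharmonic and nonpositive on the sector. The map $z\mapsto(z/2T)^{\pi/(2\varphi)}$ sends the open sector slit along $[2T,\infty)$ onto the right half-plane slit along $[1,\infty)$. In the latter domain the harmonic measure of the slit at $u\in(0,1)$ is $\frac2\pi\arcsin u\geq\frac{2}{\pi}u$. Thus, at $t=2Tk^{-2\varphi/\pi}$,
\[
\log\|S_{t}f\|\leq-kT\cdot\frac{2}{\pi k}\leq-2.
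\]
Since $f-S_{t}f=\int_{0}^{t}S_{s}(\Delta+L)f\,ds$, we obtain $\frac12\leq t(\|\Delta f\|+L)$. This implies \eqref{eq:weighted}.
\end{proof}

\subsection{Regular weights below the heat flow}\label{sec:envelope}

Fix $K>0$. For integers $\nu\geq0$ put $s_{\nu}=2^{\nu}/K$, and define
\[
A_{K}=\sum_{\nu\geq0}2^{-\nu-1}P_{s_{\nu}},\qquad
G_{K}(E)=\big\{x\in\Omega:P_{s_{\nu}}\one_{E}(x)\geq e^{-5\cdot2^{\nu}}\text{ for all }\nu\geq0\big\}
\]
for $E\subset\Omega$. By \eqref{eq:kernel}, $A_{K}$ is a convex combination of translations. We will place a regular weight between $\one_{G_{K}(E)}$ and a multiple of a power of $A_{K}\one_{E}$, and then show that $G_{K}(E)$ is large. We start with a discrete form of the well-known reverse logarithmic Sobolev inequality, or of Hamilton's gradient estimate; see \cite{BGL14,Hamilton93}.

\begin{lemma}\label{lem:gradient}
Let $\emptyset\neq E\subset\Omega$, $s>0$ and $u=P_{s}\one_{E}$. Then
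\begin{equation}\label{eq:gradient}
\sum_{j}\Big(\sqrt{u(x^{j})}-\sqrt{u(x)}\Big)_{+}^{2}\leq\frac2s\,u(x)\log\frac1{u(x)},\qquad x\in\Omega.
\end{equation}
Consequently, for $R\geq1$ the weight $\max(u,e^{-R})$ is $(2R/s)$-regular.
\end{lemma}

\begin{proof}
Fix $x$ and let $\mu$ be $\pi_{s}$ conditioned on $\{y:xy\in E\}$. Its relative entropy with respect to $\pi_{s}$ is $\log(1/u(x))$. Put $\sigma=(1-e^{-s})/2$ and $m_{j}=\mu(y_{j}=-1)$. Since $\pi_{s}$ is a product measure, this entropy is at least the sum of the relative entropies of the marginals. Each of those dominates the squared Hellinger distance, so
\[
\sum_{j}\big(\sqrt{m_{j}}-\sqrt\sigma\big)^{2}\leq\log\frac1{u(x)}.
\]
By \eqref{eq:kernel},
\[
\frac{u(x^{j})}{u(x)}=m_{j}\frac{1-\sigma}{\sigma}+(1-m_{j})\frac{\sigma}{1-\sigma}
=1+b\Big(\frac{m_{j}}{\sigma}-1\Big),\qquad b=\frac{1-2\sigma}{1-\sigma}\in(0,1).
\]
The function $\Lambda(t)=(\sqrt t-1)_{+}^{2}$ is convex and vanishes at $1$. Hence
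\[
\Lambda\Big(\frac{u(x^{j})}{u(x)}\Big)\leq b\,\Lambda\Big(\frac{m_{j}}{\sigma}\Big)\leq\frac b\sigma\big(\sqrt{m_{j}}-\sqrt\sigma\big)^{2}.
\]
As $b/\sigma=2/\sinh s\leq2/s$, summation over $j$ gives \eqref{eq:gradient}.

Replacing $u$ by $\max(u,e^{-R})$ does not increase the left-hand side of \eqref{eq:gradient}. Also $u\log(1/u)\leq R\max(u,e^{-R})$, because $t\log(1/t)$ increases on $(0,e^{-1})$.
\end{proof}

\begin{proposition}\label{prop:envelope}
Let $\emptyset\neq E\subset\Omega$ and $0<\vartheta<1$. There is a $\frac{24K}{1-\vartheta}$-regular weight $w_{E}$ such that
\begin{equation}\label{eq:envelope}
\one_{G_{K}(E)}\leq w_{E}\leq2e^{6}\,(A_{K}\one_{E})^{\vartheta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $M=12/(1-\vartheta)$, $u_{\nu}=P_{s_{\nu}}\one_{E}$ and
\[
w_{E}=\min\Big\{1,\ \inf_{\nu\geq0}\,e^{5\cdot2^{\nu}}\max\big(u_{\nu},e^{-M2^{\nu}}\big)\Big\}.
\]
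Since $u_{\nu}\to\E\one_{E}>0$, only finitely many $\nu$ matter. By Lemma \ref{lem:gradient}, each term is regular with constant $2M2^{\nu}/s_{\nu}=2MK$, and so is $w_{E}$. The first inequality in \eqref{eq:envelope} follows from the definition of $G_{K}(E)$.

For the second, fix $x$ and define $D\geq0$ by $e^{-D}=\max_{\nu}2^{-\nu}u_{\nu}(x)$. Then $e^{-D}\leq2A_{K}\one_{E}(x)$. Let $\nu\geq0$ be the smallest integer with $M2^{\nu}\geq D$, so that $2^{\nu}\leq1+2D/M$. Both $u_{\nu}(x)$ and $e^{-M2^{\nu}}$ are at most $2^{\nu}e^{-D}\leq\exp(2^{\nu}-D)$. Therefore
\[
w_{E}(x)\leq\exp(6\cdot2^{\nu}-D)\leq\exp\big(6-(1-12/M)D\big)=e^{6}e^{-\vartheta D}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
If $h:\Omega\to[0,\infty)$ vanishes outside $E$, then
\[
\E\big[h^{2}\one_{G_{K}(E)}\big]\geq\frac9{10}\Big(\E h^{2}-\frac{\langle h,\Delta h\rangle}{K}\Big).
\]
\end{lemma}

\begin{proof}
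Let $g$ minimize $\langle g,\Delta g\rangle-K\E g^{2}$ subject to $0\leq g\leq h$. Comparison with $h$ gives
\begin{equation}\label{eq:mass}
\E g^{2}\geq\E h^{2}-\langle h,\Delta h\rangle/K.
\end{equation}
At a point where $g>0$ we are allowed to decrease $g$, so minimality gives $\Delta g\leq Kg$ there. At a point where $g=0$ we have $\Delta g\leq0$. Thus $\Delta g\leq Kg$ everywhere. Since $P_{s}$ is positive, $e^{Ks}P_{s}g$ is nondecreasing in $s$, and $P_{s_{\nu}}g\geq e^{-2^{\nu}}g$.

Let $B_{\nu}=\{P_{s_{\nu}}(g^{2})>e^{3\cdot2^{\nu}}g^{2}\}$. As $P_{s}$ preserves expectations,
\[
\sum_{\nu\geq0}\E\big[g^{2}\one_{B_{\nu}}\big]\leq\sum_{\nu\geq0}e^{-3\cdot2^{\nu}}\,\E g^{2}\leq\tfrac1{10}\E g^{2}.
\]
At a point outside all $B_{\nu}$, the Cauchy--Schwarz inequality gives
\[
e^{-2\cdot2^{\nu}}g^{2}\leq(P_{s_{\nu}}g)^{2}\leq P_{s_{\nu}}\one_{E}\cdot P_{s_{\nu}}(g^{2})\leq e^{3\cdot2^{\nu}}g^{2}\,P_{s_{\nu}}\one_{E}.
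\]
If $g>0$ at this point, it therefore belongs to $G_{K}(E)$. Hence $\E[g^{2}\one_{G_{K}(E)}]\geq\frac9{10}\E g^{2}$. We conclude by \eqref{eq:mass} and $g\leq h$.
\end{proof}

\subsection{Translation invariant lattice norms}\label{sec:invariant}

Let $\widetilde\Omega=\Omega\times\{1,\dots,N\}$. We write $\int g=\sum_{i}\E\,g(\cdot,i)$ and let $\tau_{j}$, $\Delta$ and $A_{K}$ act in the first variable.

\begin{theorem}\label{thm:invariant}
Let $r<q<\infty$. Let $\|\cdot\|$ be a lattice norm on $\R^{\widetilde\Omega}$ which is invariant under $\tau_{1},\dots,\tau_{n}$ and is $r$-convex and $q$-concave with constants $1$. If $f(\cdot,i)\in\Tail_{k}(\R)$ for all $i$, then
\[
\|\Delta f\|\geq c_{r,q}\,\frac{k^{\beta_{r}}}{(\log ek)^{r'}}\,\|f\|,
\]
where $c_{r,q}>0$ depends only on $r$ and $q$.
\end{theorem}

\begin{proof}
Assume $\|f\|=1$ and put $\lambda=\|\Delta f\|>0$ and $\theta=1-r/q\in(0,1)$. The constants $C_{1},C_{2},\dots$ depend only on $r$ and $q$.

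\smallskip
\emph{Step 1: the extremal weight.} By $r$-convexity, $\|F\|_{Y}=\||F|^{1/r}\|^{r}$ is a lattice norm. It is $(q/r)$-concave with constant $1$. By \ref{F1}, its dual with respect to $\int$ is $(1/\theta)$-convex with constant $1$. Hence $\|v\|_{Z}=\||v|^{\theta}\|_{Y^{*}}^{1/\theta}$ is a lattice norm. It is translation invariant, and
\begin{equation}\label{eq:duality}
\|g\|^{r}=\max\Big\{\int|g|^{r}v^{\theta}:\ v\geq0,\ \|v\|_{Z}\leq1\Big\},\qquad g\in\R^{\widetilde\Omega}.
\end{equation}
Let $v$ attain the maximum for $g=f$. Then $v>0$ wherever $f\neq0$. Indeed, otherwise a convex combination $(1-t)v+tv_{0}$, with $v_{0}>0$ in the unit ball of $Z$, would give a value of at least $(1-t)^{\theta}+ct^{\theta}$ with $c>0$, which exceeds $1$ for small $t$. We may thus assume that $v$ and $f$ have the same support. Put $\rho=|f|^{r}v^{\theta}$, so that $\int\rho=1$. On the support of $\rho$ define
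\[
\xi_{j}=\frac{\tau_{j}f}{f},\qquad\eta_{j}=\frac{\tau_{j}v}{v}.
\]

\smallskip
\emph{Step 2: an energy estimate.} Let $m(t)=\min(1,|t-1|^{2})$. We claim that
\begin{equation}\label{eq:energy}
\sum_{j}\int\rho\,\big(m(\xi_{j})+m(\eta_{j})\big)\leq C_{1}\lambda.
\end{equation}
Put $a_{j}=\int\rho(1-\xi_{j})$. By H\"older's inequality and \eqref{eq:duality},
\[
\sum_{j}a_{j}=2\int(\Delta f)\,|f|^{r-1}\operatorname{sgn}(f)\,v^{\theta}\leq2\lambda.
\]
Translation invariance and \eqref{eq:duality} give
\[
\int\rho\,\eta_{j}^{\theta}=\int|f|^{r}(\tau_{j}v)^{\theta}=\int|\tau_{j}f|^{r}v^{\theta}=\int\rho\,|\xi_{j}|^{r}\leq1.
\]
This number is at least $1-ra_{j}$, since $|t|^{r}\geq1+r(t-1)$. Next, $(1-t)v+t\tau_{j}v$ is admissible in \eqref{eq:duality} for $0\leq t\leq1$. Hence $t\mapsto\int\rho(1+t(\eta_{j}-1))^{\theta}$ is maximal at $t=0$, and so $\int\rho\,\eta_{j}\leq1$. Together,
\[
\int\rho\,\big(|\xi_{j}|^{r}-1-r(\xi_{j}-1)\big)\leq ra_{j},\qquad
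\int\rho\,\big(1+\theta(\eta_{j}-1)-\eta_{j}^{\theta}\big)\leq ra_{j}.
\]
The two expressions in parentheses are convex functions of $\xi_{j}\in\R$ and of $\eta_{j}\geq0$. They vanish to first order at $1$ and have positive second derivative there. They therefore dominate fixed multiples of $m(\xi_{j})$ and $m(\eta_{j})$, and \eqref{eq:energy} follows.

\smallskip
\emph{Step 3: splitting into levels.} Let $\chi(t)=\cos(\pi t/2)$ for $|t|<1$ and $\chi(t)=0$ otherwise. The map $t\mapsto(\chi(t-l))_{l\in\Z}$ is Lipschitz and takes values in the unit sphere of $\ell_{2}(\Z)$. Put $h_{l}=\sqrt\rho\,\chi(\log v-l)$ on the support of $\rho$ and $h_{l}=0$ elsewhere. Then $\sum_{l}h_{l}^{2}=\rho$, and $h_{l}(\cdot,i)$ vanishes outside
\[
E_{l,i}=\{x\in\Omega:e^{l-1}<v(x,i)<e^{l+1}\}.
\]
At a point where $\rho>0$ and $\rho\geq\tau_{j}\rho$ we have
\[
\sum_{l}(h_{l}-\tau_{j}h_{l})^{2}\leq C_{2}\,\rho\,\big(m(\xi_{j})+m(\eta_{j})\big).
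\]
Indeed, if $|\xi_{j}-1|\leq\frac12$ and $|\eta_{j}-1|\leq\frac12$, this follows from the Lipschitz property and
\[
\tau_{j}h_{l}=\sqrt\rho\;\xi_{j}^{r/2}\eta_{j}^{\theta/2}\chi(\log v+\log\eta_{j}-l).
\]
Otherwise $m(\xi_{j})+m(\eta_{j})\geq\frac14$, while the left-hand side is at most $4\rho$. We charge each edge to an endpoint at which $\rho$ is largest and obtain from \eqref{eq:energy} that
\[
\sum_{l}\int h_{l}\,\Delta h_{l}=\frac14\sum_{j}\sum_{l}\int(h_{l}-\tau_{j}h_{l})^{2}\leq C_{3}\lambda.
\]
Choose $K=2C_{3}\lambda$. Lemma \ref{lem:core}, summed over $l$ and $i$, yields
\begin{equation}\label{eq:goodmass}
\sum_{l,i}\E\big[h_{l}(\cdot,i)^{2}\,\one_{G_{K}(E_{l,i})}\big]\geq\frac9{20}.
\end{equation}

\smallskip
\emph{Step 4: the regular weight.} Apply Proposition \ref{prop:envelope} with $\vartheta=(1+\theta)/2$ and set
\[
w(\cdot,i)=\sum_{l:\,E_{l,i}\neq\emptyset}e^{\theta l}\,w_{E_{l,i}}.
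\]
Each $w(\cdot,i)$ is either identically zero or $C_{4}\lambda$-regular. Since $h_{l}^{2}\leq e\,|f|^{r}e^{\theta l}$, the lower bound in \eqref{eq:envelope} and \eqref{eq:goodmass} give
\begin{equation}\label{eq:lower}
\int|f|^{r}w\geq\frac{9}{20e}.
\end{equation}
On the other hand, $A_{K}\one_{E_{l,i}}\leq\min(1,e^{1-l}A_{K}v(\cdot,i))$. Because $0<\theta<\vartheta$, summing two geometric series shows that
\[
w\leq2e^{6}\sum_{l\in\Z}e^{\theta l}\min\big(1,e^{1-l}A_{K}v\big)^{\vartheta}\leq C_{5}(A_{K}v)^{\theta}.
\]
As $A_{K}$ is a convex combination of translations, $\|A_{K}v\|_{Z}\leq1$. Hence, by \eqref{eq:duality},
\begin{equation}\label{eq:upper}
\int|g|^{r}w\leq C_{5}\|g\|^{r},\qquad g\in\R^{\widetilde\Omega}.
\end{equation}

Finally, apply Proposition \ref{prop:weighted} to $f(\cdot,i)$ for each $i$ with $w(\cdot,i)\neq0$, and take the $\ell_{r}$-norm in $i$. We use \eqref{eq:lower} on the left and \eqref{eq:upper}, for $g=\Delta f$ and $g=f$, on the right. The result is $k^{\beta_{r}}\leq C_{6}\lambda(\log ek)^{r'}$.
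\end{proof}

\begin{theorem}\label{thm:lattice}
Let $1<r\leq2$ and $r\leq p<\infty$. Let $X$ be a Banach lattice which is $r$-convex and $q$-concave for some $q<\infty$. Then
\[
\gamma_{k}(p,X)\geq c\,\frac{k^{\beta_{r}}}{(\log ek)^{r'}},\qquad k\geq1,
\]
where $c>0$ depends only on $p$, $q$, $r$ and the convexity and concavity constants of $X$.
\end{theorem}

\begin{proof}
Increasing $q$, we may assume $q>p$. By \ref{F1} we may assume that both constants are $1$. Passing to $X^{**}$, we may also assume that $X$ is order complete.

Let $f\in\Tail_{k}(X)$. By Freudenthal's spectral theorem, the finitely many coefficients $\hat f(S)$, $|S|\geq k$, can be approximated arbitrarily well from the span of finitely many disjoint positive vectors. It therefore suffices to treat $X=\R^{N}$ with a lattice norm. Then $L^{p}(X)$ is $\R^{\widetilde\Omega}$ with a translation invariant lattice norm. Since $r\leq p\leq q$, Minkowski's inequality shows that it is $r$-convex and $q$-concave with constants $1$. Now Theorem \ref{thm:invariant} applies.
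\end{proof}

Together with \ref{F2} and Proposition \ref{prop:start}, the case $r=2$ gives the following.

\begin{corollary}\label{cor:type2}
Let $X$ be a Banach lattice of type $2$ and $2\leq p<\infty$. There is $c>0$ such that for all $n$, $k\geq1$, $t\geq0$ and $f\in\Tail_{k}(X)$,
\[
\|\Delta f\|_{L^{p}(X)}\geq\frac{ck}{\log^{2}(ek)}\|f\|_{L^{p}(X)},\qquad
\|P_{t}f\|_{L^{p}(X)}\leq\exp\Big(1-\frac{ckt}{\log^{2}(ek)}\Big)\|f\|_{L^{p}(X)}.
\]
\end{corollary}

\section{Sharpness of the type condition}\label{sec:sharp}

In this section $1<r<2$ is fixed and all functions are scalar. Heilman and Ivanisvili \cite{HI26} gain a fixed factor repeatedly, by passing between Gauss space and the torus. We also iterate a fixed gain. To lose a power of $k$, however, we have to control how fast the degree grows, and we do so by working with Boolean functions.

\subsection{Compositions and products of Boolean functions}

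Call $u:\{-1,1\}^{n}\to\{-1,1\}$ \emph{balanced} if $\E u=0$. We put
\[
\Inf(u)=\langle u,\Delta u\rangle,\qquad d_{k}(u)=\min_{v\in\Tail_{k}(\R)}\|u-v\|_{r}\leq1.
\]
We identify a function on the cube with its multilinear extension. For $F$ on $\{-1,1\}^{n}$, we write $F\circ g=F(g_{1},\dots,g_{n})$, where $g_{1},\dots,g_{n}$ are copies of $g$ in disjoint blocks of variables. Similarly $g^{\otimes m}=g_{1}\cdots g_{m}$. If $u$ and $u'$ are balanced, then so are $u\circ u'$ and $u^{\otimes m}$. Their Walsh expansions give the familiar identities
\[
\Inf(u\circ u')=\Inf(u)\Inf(u'),\qquad\Inf(u^{\otimes m})=m\Inf(u).
\]

\begin{lemma}\label{lem:operations}
Let $u$ and $u'$ be balanced, and let $u$ have $n$ variables.
\begin{enumerate}[label=(\roman*)]
\item\label{op1} If $n\,d_{k'}(u')\leq1$, then $d_{kk'}(u\circ u')\leq d_{k}(u)+4n\,d_{k'}(u')$.
\item\label{op2} For $m\in\N$ we have $d_{mk}(u^{\otimes2m})\leq(8d_{k}(u))^{m}$.
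\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in\Tail_{k}(\R)$ and $v'\in\Tail_{k'}(\R)$ be best approximations of $u$ and $u'$, with errors $\veps$ and $\veps'$. Note that $\|v\|_{r}\leq2$.

\ref{op1} We have $v\circ v'\in\Tail_{kk'}(\R)$. The copies $u_{j}'$ are independent uniform signs, so $\|u\circ u'-v\circ u'\|_{r}=\veps$. By multilinearity,
\[
v\circ v'-v\circ u'=\sum_{S\neq\emptyset}\big((\partial_{S}v)\circ u'\big)\prod_{j\in S}(v_{j}'-u_{j}').
\]
The factors in each summand are independent, and $\|\partial_{S}v\|_{r}\leq\|v\|_{r}$. The norm of the sum is therefore at most $2((1+\veps')^{n}-1)\leq4n\veps'$.

\ref{op2} Expand $u^{\otimes2m}=(v+(u-v))^{\otimes2m}$. The terms with at least $m$ factors $v$ lie in $\Tail_{mk}(\R)$. There are at most $4^{m}$ other terms, each of norm at most $(2\veps)^{m}$.
\end{proof}

\subsection{An example built from majority}

Let $\mu=\frac12(x_{1}+x_{2}+x_{3}-x_{1}x_{2}x_{3})$ be the majority of three signs. It is balanced and $\Inf(\mu)=\frac32$. The next lemma says that in $L^{r}$ its tensor powers are close to functions whose spectrum starts well above the mean degree $\frac32m$.

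\begin{lemma}\label{lem:majority}
There are $\kappa,c>0$, depending only on $r$, such that
\[
d_{(3/2+\kappa)m}(\mu^{\otimes m})\leq e^{-cm},\qquad m\in\N.
\]
\end{lemma}

\begin{proof}
For $\zeta\in\C$ let $\mu_{\zeta}=\frac{\zeta}2(x_{1}+x_{2}+x_{3})-\frac{\zeta^{3}}2x_{1}x_{2}x_{3}$. By Hoeffding's lemma,
\begin{equation}\label{eq:hoeffding}
\log\|\mu_{e^{z}}\|_{r}\leq\log\|\mu_{e^{z}}\|_{2}=\frac12\log\frac{3e^{2\Re z}+e^{6\Re z}}4\leq\frac32\Re z+(\Re z)^{2}.
\end{equation}
At $\zeta=i$, the function $|\mu_{\zeta}|$ equals $2$ with probability $\frac14$ and vanishes otherwise. So $\|\mu_{i}\|_{r}=2\cdot4^{-1/r}<1$. Choose $a>0$ and an arc $\Gamma$ of the unit circle, of normalized length $|\Gamma|>0$, on which $\|\mu_{\zeta}\|_{r}\leq e^{-a}$. Put $\kappa=\min(1,a|\Gamma|/6)$.

Let $g$ have degree less than $(\frac32+\kappa)m$ and $\|g\|_{r'}\leq1$. The polynomial $Q(\zeta)=\E[g\,\mu_{\zeta}^{\otimes m}]$ obeys the same degree bound, and $|Q(\zeta)|\leq\|\mu_{\zeta}\|_{r}^{m}$. By duality it suffices to show that $|Q(1)|\leq e^{-cm}$. We may assume $Q\neq0$.

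The function $\frac1m\log|Q(\zeta)|-(\frac32+\kappa)\log|\zeta|$ is subharmonic and bounded above on $|\zeta|>1$. On the unit circle it is at most $-a\one_{\Gamma}$. By the Poisson formula, for $1\leq|\zeta|\leq2$ it is at most
\[
-a|\Gamma|\,\frac{|\zeta|-1}{|\zeta|+1}\leq-2\kappa\log|\zeta|.
\]
Thus the subharmonic function $\Phi(z)=\frac1m\log|Q(e^{z})|-\frac32\Re z$ satisfies $\Phi(z)\leq-\kappa\Re z$ for $0\leq\Re z\leq\log2$. By \eqref{eq:hoeffding}, $\Phi(z)\leq(\Re z)^{2}$ everywhere. Averaging over the circle $|z|=t$, where $t=\kappa/\pi<\log2$, we find
\[
\Phi(0)\leq-\frac{\kappa t}{\pi}+\frac{t^{2}}2=-\frac{\kappa^{2}}{2\pi^{2}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:power}
For $1<r<2$ there are $\eta,C>0$ such that $\gamma_{k}(r,\R)\leq Ck^{1-\eta}$ for all $k\geq1$.
\end{theorem}

\begin{proof}
Let $b=1+\frac23\kappa$, with $\kappa$ from Lemma \ref{lem:majority}. For every $J\in\N$ and $\veps>0$ there is a balanced $u$ with $d_{b^{J}\Inf(u)}(u)\leq\veps$. For $J=1$ this is Lemma \ref{lem:majority}. To pass from $J$ to $J+1$, take $u$ with error $\veps/2$ and apply Lemma \ref{lem:operations}\ref{op1} to $u\circ\mu^{\otimes m}$ with $m$ large.

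Choose $b^{J}\geq8$ and $\veps=\frac1{16}$, and then apply Lemma \ref{lem:operations}\ref{op2} with $m$ large. The error becomes at most $2^{-m}$, while the number of variables grows linearly in $m$. We obtain a balanced $u_{0}$ with $n_{0}\geq10^{11}$ variables and a number $k_{0}\geq4\Inf(u_{0})$ such that $d_{k_{0}}(u_{0})\leq n_{0}^{-2}$. Define
\[
u_{j+1}=(u_{j}\circ u_{j})^{\otimes10},\qquad n_{j+1}=10n_{j}^{2},\qquad k_{j+1}=5k_{j}^{2}.
\]
Then $d_{k_{j}}(u_{j})\leq n_{j}^{-2}$ for all $j$. Indeed, if this holds for $j$, then Lemma \ref{lem:operations} gives $d_{k_{j}^{2}}(u_{j}\circ u_{j})\leq5/n_{j}$ and
\[
d_{k_{j+1}}(u_{j+1})\leq(40/n_{j})^{5}\leq(10n_{j}^{2})^{-2}.
\]
The ratios $B_{j}=k_{j}/\Inf(u_{j})$ satisfy $B_{j+1}=B_{j}^{2}/2$ and $B_{0}\geq4$. So $B_{j}\geq2^{2^{j}}$, whereas $5k_{j}=(5k_{0})^{2^{j}}$. Consequently $\Inf(u_{j})\leq k_{j}^{1-2\eta}$ with $2\eta=\log2/\log(5k_{0})$.

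Take $v\in\Tail_{k_{j}}(\R)$ with $\|u_{j}-v\|_{r}\leq\frac14$, and let $t=1/(16\Inf(u_{j}))$. Then
\[
\|P_{t}u_{j}-u_{j}\|_{r}\leq\|P_{t}u_{j}-u_{j}\|_{2}\leq(t\Inf(u_{j}))^{1/2}=\tfrac14,
\]
so $\|P_{t}v\|_{r}\geq\frac12$. By \ref{F4}, $\|\Delta P_{t}v\|_{r}\leq2C_{0}/t$. Hence $\gamma_{k_{j}}(r,\R)\leq64C_{0}k_{j}^{1-2\eta}$.

Finally, tensor powers show that $\gamma_{mk}(r,\R)\leq m\gamma_{k}(r,\R)$ for $m\in\N$, and $\gamma_{k}$ is nondecreasing in $k$. If $k_{j}\leq k<5k_{j}^{2}$, we take $m=\lceil k/k_{j}\rceil$ and obtain
\[
\gamma_{k}(r,\R)\leq128C_{0}\,k\,k_{j}^{-2\eta}\leq128C_{0}5^{\eta}k^{1-\eta}.
\]
The range $k<k_{0}$ only affects the constant.
\end{proof}

\section{Type decides whether the exponent is one}\label{sec:class}

Scalar examples pass to vector-valued ones by the usual translation argument.

\begin{lemma}\label{lem:transfer}
Let $X$ be a Banach space with $p_{X}\leq r<2$. Then $\gamma_{k}(p,X)\leq2\gamma_{k}(r,\R)$ for all $p$ and $k$.
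\end{lemma}

\begin{proof}
For $f\in\Tail_{k}(\R)$ define $F:\Omega\to L^{r}(\Omega)$ by $F(x)(y)=f(xy)$. Then $F\in\Tail_{k}(L^{r}(\Omega))$, and $\|F(x)\|_{r}=\|f\|_{r}$ and $\|\Delta F(x)\|_{r}=\|\Delta f\|_{r}$ for every $x$. By \ref{F3}, the space $L^{r}(\Omega)$ embeds $2$-isomorphically into $X$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $X\neq\{0\}$ be a Banach lattice, $1<p<\infty$ and $r=\min(p,p_{X})$.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} If $r>1$, then $\delta_{p}(X)\geq\beta_{r}$.
\item\label{c2} If $r<2$, then $\gamma_{k}(p,X)\leq Ck^{1-\eta}$ for some $C,\eta>0$ and all $k\geq1$.
\end{enumerate}
In particular, $\delta_{p}(X)=1$ if and only if $p\geq2$ and $X$ has type $s$ for every $s<2$.
\end{theorem}

\begin{proof}
\ref{c1} Let $1<s<r$. By \ref{F2}, $X$ is $s$-convex and $q$-concave for some $q<\infty$. Theorem \ref{thm:lattice} gives $\delta_{p}(X)\geq\beta_{s}$. Now let $s\to r$.

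\ref{c2} If $p<2$, use $\gamma_{k}(p,X)\leq\gamma_{k}(p,\R)$ and Theorem \ref{thm:power}. If $p_{X}<2$, apply Lemma \ref{lem:transfer} and Theorem \ref{thm:power} with any exponent in $(p_{X},2)$.

The last assertion follows from $\beta_{2}=1$ and $\delta_{p}(X)\leq1$.
\end{proof}

\begin{remark}
Part \ref{c2} does not use the lattice structure. It also shows that concavity cannot be dropped from Theorem \ref{thm:lattice}, although $q$ does not enter the exponent. Indeed, $\ell_{\infty}$ is $2$-convex and $p_{\ell_{\infty}}=1$.
\end{remark}

\section{Discussion and outlook}\label{sec:discussion}

\subsection{Comparison with the results of Eskenazis--Ivanisvili and Cortooms}

By Fubini's theorem, scalar estimates carry over to $L^{p}(X)$ when $X$ is an $L^{p}$-space with the same $p$. The differences between these estimates and ours are as follows.
\begin{enumerate}
\item For $X=\R$ and $p>2$, Corollary \ref{cor:type2} has the same order in $k$ as the result of Cortooms \cite{Cor26}. That result has an explicit constant and no factor $e$ in front of the exponential. For $X=\R$ and $p<2$, the bound \eqref{eq:beta} is better than Theorem \ref{thm:lattice} by a power of $\log k$. We claim no improvement of the scalar lower bounds.
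\item For $L^{2}(\ell_{q})$ with $2<q<\infty$, the sector of holomorphy leads to the exponent $\beta_{q}$, which tends to $0$ as $q\to\infty$. By Theorem \ref{thm:class}, the true exponent is $1$.
\item We assume neither the UMD property nor any representation of the lattice. For instance, for fixed $2\leq p<\infty$ and $2<q<\infty$, Corollary \ref{cor:type2} holds with one constant for all iterated spaces $\ell_{2}(\ell_{q}(\ell_{2}(\ell_{q}(\cdots))))$. The UMD constants of these spaces grow exponentially with the depth \cite{Qiu12}.
\end{enumerate}

\subsection{A Jackson inequality}

Lower bounds on tail spaces are dual to approximation by functions of low degree. This gives a consequence on the cotype side.

\begin{corollary}
Let $Y$ be a Banach lattice which is $2$-concave and $s$-convex for some $s>1$, and let $1<p\leq2$. There is $C>0$ such that for all $n$, $k\geq1$ and $g:\{-1,1\}^{n}\to Y$,
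\[
\inf_{\deg h<k}\|g-h\|_{L^{p}(Y)}\leq C\,\frac{\log^{2}(ek)}{k}\,\|\Delta g\|_{L^{p}(Y)}.
\]
\end{corollary}

\begin{proof}
The left-hand side is the supremum of $\E\langle g,f\rangle$ over $f\in\Tail_{k}(Y^{*})$ with $\|f\|_{L^{p'}(Y^{*})}\leq1$, where the brackets denote the duality of $Y$ and $Y^{*}$. We have $\E\langle g,f\rangle=\E\langle\Delta g,\Delta^{-1}f\rangle$. By \ref{F1}, $Y^{*}$ is $2$-convex and $s'$-concave, so Theorem \ref{thm:lattice} with $r=2$ applies to $\Delta^{-1}f$.
\end{proof}

\subsection{Questions that remain open}

Our method does not remove the logarithm from Corollary \ref{cor:type2}. It enters only through Proposition \ref{prop:weighted}, since the construction of the weight loses only constants.

For a lattice $X$ with $1<r=\min(p,p_{X})<2$, Theorem \ref{thm:class} and Lemma \ref{lem:transfer} give
\[
\beta_{r}\leq\delta_{p}(X)\leq\delta_{r}(\R)<1.
\]
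We do not know the value of $\delta_{r}(\R)$, nor whether $\delta_{p}(X)=\delta_{r}(\R)$ for every such lattice. If the exponent in \eqref{eq:beta} turns out to be optimal for $p<2$, these inequalities determine the exponent of every $K$-convex Banach lattice.

\appendix
\section{A two-point inequality}

For $D=0$ the following lemma is a form of the inequality of Liskevich and Perelmuter \cite{LP95}. Recall that $a^{*}=|a|^{r-2}\bar a$ and $\cos\varphi_{r}=\frac2r-1$.

\begin{lemma}\label{lem:twopoint}
Let $1<r\leq2$, $|\alpha|\leq\varphi<\varphi_{r}$ and $\kappa=\frac r2(\cos\varphi-\cos\varphi_{r})$. For $a,b\in\C$ and $0\leq D\leq1$,
\[
\Re\Big(e^{i\alpha}\big[(b-a)(b^{*}-a^{*})+D(b-a)a^{*}\big]\Big)\geq-(2/\kappa)^{r'-1}D^{2}|a|^{r}.
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $|a|=1$, that $d=|b-a|>0$, and that the segment $z(t)=a+t(b-a)$, $0\leq t\leq1$, avoids the origin. Differentiation gives
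\[
(b-a)\frac{d}{dt}z(t)^{*}=d^{2}|z(t)|^{r-2}\Big(\frac r2-\frac{2-r}2\,\omega(t)\Big),\qquad|\omega(t)|=1.
\]
We have $|z(t)|\leq1+d$ and $\frac r2\cos\alpha-\frac{2-r}2\geq\kappa$. After integration, the left-hand side of the assertion is therefore at least
\[
\kappa d^{2}(1+d)^{r-2}-Dd.
\]
If $d\leq1$, this is at least $\frac\kappa2d^{2}-Dd\geq-D^{2}/(2\kappa)$. If $d>1$, it is at least $\frac\kappa2d^{r}-Dd$. The latter expression is negative only when $d<(2D/\kappa)^{r'-1}$, and so it is at least $-(2/\kappa)^{r'-1}D^{r'}$. Since $r'\geq2$, $\kappa\leq1$ and $D\leq1$, both bounds imply the assertion.
\end{proof}

\end{document}
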